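\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{S}}
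\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}

\begin{document}

\title[Kaledin's conjecture in every degree]{Stable Degeneration of Tensors and Kaledin's Conjecture in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhuang proved Kaledin's conjecture that symplectic singularities are conical. We extend it to normal varieties with a closed non-degenerate form of any degree $p$: if such a variety is klt and conical in codimension $p$, then it is klt and conical at every point. The codimension is optimal, and on a klt variety the form need not be closed. For $p=2$ it suffices that the singularities in codimension two are Du Val. We also show that stable degeneration preserves every tensor structure defined by closed conditions, and that a klt singularity with a non-degenerate $p$-form is, up to a finite cover, a product of symplectic cones and of singularities of dimension at most $p$.
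\end{abstract}

\maketitle

\section{Introduction}

By the stable degeneration theorem (see \cite{XZ25} and the references there), the valuation $v$ that minimizes the normalized volume of a klt singularity $x\in X$ degenerates it to a klt cone $X_0=\Spec(\gr_v\cO_{X,x})$. Xu and Zhuang \cite{XZ26} proved that this degeneration preserves \emph{non-degenerate} forms. These are the reflexive $p$-forms $\sigma$, with $p$ dividing $n=\dim X$, for which $\sigma^{n/p}$ has no zero on $X^{\sm}$. From the case of closed $2$-forms they deduced Kaledin's conjecture \cite{Kal09}: every symplectic singularity is \emph{conical}, that is, formally isomorphic to the vertex of an affine variety with a good $\bG_m$-action.

We strengthen both results. For an affine $\GL_n$-variety $M$, an \emph{$M$-structure} on $X$ is an equivariant morphism from the frame bundle of $X^{\sm}$ to $M$. Non-degenerate forms are examples, and so are $G$-structures for every reductive group $G$.

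\begin{thm}[see Theorem \ref{thm:specialize}]\label{main:tensor}
Let $x\in X$ be a klt singularity of dimension $n$ and let $M$ be an affine $\GL_n$-variety. Every $M$-structure on $X$ specializes to an $M$-structure on $X_0$. The specialization of a non-degenerate form is always closed.
\end{thm}

Every Gorenstein singularity has a non-degenerate form of top degree, so a non-degenerate $p$-form cannot force singularities of dimension $p$ to be conical. Our main theorem says that nothing new goes wrong in higher codimension. We say that a property holds \emph{in codimension $c$} if it holds at all closed points outside a closed subset of codimension greater than $c$.

\begin{thm}[Kaledin's conjecture in degree $p$]\label{main:Kaledin}
Let $X$ be a normal variety with a non-degenerate $p$-form $\sigma$. Assume that $X$ is klt and conical in codimension $p$. If $\sigma$ is not closed, assume also that $X$ is klt in codimension $p+1$. Then $X$ is klt and conical at every point.

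If moreover $p<\dim X$ and $X$ has quotient singularities in codimension $p$, then every singularity of $X$ is a finite quasi-\'etale quotient of a conical symplectic singularity.
\end{thm}

For every even $p$, the theorem fails for varieties that are only smooth in codimension $p-1$ (Example \ref{ex:sharp}). We do not know whether the additional assumption for non-closed forms is necessary. The following special cases show how the hypotheses of \cite[Theorem 1.2]{XZ26} are relaxed.

\begin{cor}\label{main:cor}
\leavevmode
\begin{enumerate}
\item Let $X$ be a normal variety with a symplectic form on $X^{\sm}$, whose transversal singularities in codimension two are Du Val. Then all singularities of $X$ are formally isomorphic to conical symplectic singularities.
\item The same conclusion holds for a klt variety with a non-degenerate $2$-form, closed or not.
\item A normal isolated singularity of dimension $n$ with a non-degenerate $p$-form, $p<n$, is conical, and is a finite quotient of a symplectic singularity.
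\end{enumerate}
\end{cor}

The link between the two theorems is a description of all klt singularities that carry a given structure.

\begin{thm}[see Section \ref{s:holonomy}]\label{main:holonomy}
Let $x\in X$ be a klt singularity of dimension $n$, with universal quasi-\'etale cover $\tX$.
\begin{enumerate}
\item There is a reductive subgroup $H\subseteq\GL_n$, unique up to conjugation, such that for every affine $\GL_n$-variety $M$, an $M$-structure exists on an \'etale neighborhood of $x$ if and only if $H$ has a fixed point in $M$.
\item There are decompositions
\[
\tX\cong \bA^k\times\prod_i Y_i\times\prod_j Z_j,\qquad H^\circ=\prod_i\SL_{n_i}\times\prod_j\Sp_{2m_j},
\]
where $Y_i$ is singular of dimension $n_i\ge3$ and $Z_j$ is a conical symplectic singularity of dimension $2m_j$. The group $H^\circ$ acts on $\bC^k\oplus\bigoplus\bC^{n_i}\oplus\bigoplus\bC^{2m_j}$ in the standard way.
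\item If $X$ has a non-degenerate $p$-form, then $n_i\le p$ for all $i$.
\end{enumerate}
\end{thm}

Proposition \ref{prop:forms} gives the exact condition for $\tX$ to have a non-degenerate $p$-form.

The approach to Kaledin's conjecture through canonical degenerations is due to Namikawa and Odaka \cite{NO25}. After \cite{XZ26}, Odaka \cite{Oda26} showed that symplectic singularities are hyperk\"ahler cones. This applies to the factors $Z_j$, although we do not use it. The conicality theorems of these three papers assume a closed $2$-form that extends to a resolution. The plan of Section \ref{s:product}, namely to cover the central fiber by a product, lift the cover and split the deformation, has a counterpart for Poisson deformations in \cite[Section 4]{Oda26}. Theorem \ref{main:holonomy}(1) is a case of O'Sullivan's theory of minimal reductive reductions \cite{OS}, and part (2) is a local analogue of the singular Beauville--Bogomolov decomposition \cite{Dru18,GGK19,HP19}. Section \ref{s:extension} builds on the extension theorems of van Straten--Steenbrink \cite{vSS85}, Flenner \cite{Fle88} and Park \cite{Par23}.

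\subsection*{Sketch of proof}
Normalize the minimizer by $A_X(v)=n$. The slope estimate of \cite{XZ26} shows that a tensor with $p$ covariant and $q$ contravariant indices has order at least $p-q$ along $v$. One rescaling of the frames therefore gives a limit to all tensors at once, which proves Theorem \ref{main:tensor}. The same estimate on $X_0$ forces exterior derivatives, torsion and curvature to vanish in the limit.

Now suppose $X=\tX$. If $H$ acts reducibly, the limit of the splitting is integrable. The two components of the Euler field then split $X_0$ up to a finite cover, and we lift this product to $X$. If $H$ acts irreducibly, Cartan's classification leaves three cases: $H=\SL_n$, $H=\Sp_n$, or $T_X$ has a connection. In the last two cases we show that the degeneration is formally trivial. This gives Theorem \ref{main:holonomy}.

In the presence of a non-degenerate $p$-form, each $Y_i$ occurs as a transversal singularity in codimension at most $p$, so conicality propagates from codimension $p$. A separate argument with local cohomology shows that the klt condition propagates as well.

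\medskip

Section \ref{s:tensor} proves Theorem \ref{main:tensor}. Sections \ref{s:rigid} and \ref{s:product} contain the rigidity and product theorems, which are combined in Section \ref{s:holonomy}. Section \ref{s:extension} treats the non-klt locus. Theorem \ref{main:Kaledin} is proved in Section \ref{s:Kaledin}, and Section \ref{s:examples} gives examples.

\subsection*{Notation and Conventions}
The ground field is $\bC$, and reductive groups may be disconnected. A singularity is a closed point of a normal affine variety, considered up to \'etale neighborhoods. By \cite[Corollary 2.6]{Art69}, formally isomorphic singularities are isomorphic in this sense. A \emph{cone} is a normal variety $\Spec(\bigoplus_{m\ge0}S_m)$ with $S_0=\bC$. Its Euler field is denoted by $\xi$, and an object has \emph{weight} $m$ if $\cL_\xi$ multiplies it by $m$.

A singularity is \emph{simply connected} if the regular locus of its henselization has no non-trivial connected finite \'etale cover. By \cite{Bra21}, the smooth locus of a klt germ or of a klt cone has finite fundamental group. Hence a klt singularity has a simply connected quasi-\'etale Galois cover $\tX$, which is klt. We often use that reflexive forms on a klt variety are regular on every resolution \cite[Theorem 1.4]{GKKP11}.

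\section{Specializations of tensors}\label{s:tensor}

Put $V=\bC^n$. A \emph{tensor of type $(p,q)$} on $X$ is a section of $\Omega_X^{\otimes p}\otimes T_X^{\otimes q}$ over $X^{\sm}$. An affine $\GL(V)$-variety $M$, possibly reducible, embeds as a closed invariant subset of a finite sum of spaces $(V^*)^{\otimes p}\otimes V^{\otimes q}$. We fix such an embedding. An $M$-structure is then a tuple of tensors whose value in every frame lies in $M$. Non-degenerate $p$-forms correspond to
\[
M_p=\{(s,u)\in\textstyle\bigwedge^pV^*\oplus\bigwedge^nV\mid\langle s^{n/p},u\rangle=1\},
\]
and $G$-structures correspond to $\GL(V)/G$, which is affine for reductive $G$.

\subsection{Log discrepancies of tensors}
Let $x\in X=\Spec(R)$ be klt. The case $n=1$ is trivial, so let $n\ge2$. For a non-zero tensor $\tau$, a log smooth model $(Y,E)$ and $w\in\QM(Y,E)$, let $A_\tau(w)$ be the least value of $w$ on the coefficients of $\tau$ in a local frame of $\Omega_Y(\log E)$. This extends \cite[Definition 3.6]{XZ26}. It is independent of the model, by the proof of \cite[Lemma 3.7]{XZ26}.

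Fix a model $(Y,E)$ adapted to the minimizer $v$, so that the coordinates of $v$ are linearly independent over $\bQ$. Near $v$, the value of a rational function is computed by a single monomial. Therefore $A_\tau$ and $A_X$ are linear near $v$, with rational coefficients.

We use the following results. Part (2) rests on Guenancia's appendix to \cite{XZ26}.

\begin{thm}[{\cite[Theorem 2.17 and its proof; Lemmas 5.5, 5.6, 5.9]{XZ26}}]\label{thm:XZ}
For a Koll\'ar component $D$, put $\varepsilon(D)=1-\min\{1,\delta(D,\Delta_D)\}\in[0,1)$.
\begin{enumerate}
\item Every divisorial $w\in\QM(Y,E)$ close to $v$ is a multiple of $\ord_D$ for a Koll\'ar component $D$ with $\Spec(\gr_DR)\cong X_0$, and $\varepsilon(D)\to0$ as $w\to v$. The Koll\'ar component of $X_0$ defined by the grading has the same pair $(D,\Delta_D)$ and the same log discrepancy.
\item Let $D$ be any Koll\'ar component. Let $\cE$ be the restriction to $D$ of the logarithmic cotangent sheaf of its plt blowup, formed on the index one covering stack. Normalize slopes so that the polarization $-D|_D$ has slope $1$, and put $a=A_X(D)/n$. Then $\mu(\cE)=-a$ and $\mu_{\max}(\cE)\le-(1-\varepsilon(D))a$.
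\end{enumerate}
\end{thm}

\begin{prop}\label{prop:estimate}
Let $\tau\neq0$ be a tensor of type $(p,q)$. For every Koll\'ar component $D$,
\begin{equation}\label{eq:estimate}
A_\tau(D)\ge\frac{A_X(D)}{n}\Big(p-q-\varepsilon(D)\big(p+(n-1)q\big)\Big).
\end{equation}
Moreover $A_\tau\ge\frac{p-q}{n}A_X$ on a neighborhood of $v$ in $\QM(Y,E)$.
\end{prop}

\begin{proof}
We argue as in \cite[Theorem 5.10]{XZ26}. Write $\varepsilon=\varepsilon(D)$. The $n$ Harder--Narasimhan slopes of $\cE$ have sum $-na$ and are at most $-(1-\varepsilon)a$. Hence $\mu_{\max}(\cE^*)\le(1+(n-1)\varepsilon)a$. With $r=A_\tau(D)$, the leading term of $\tau$ is a non-zero section of the reflexive hull of $\cE^{\otimes p}\otimes(\cE^*)^{\otimes q}(-rD)$. Since $\mu_{\max}$ is additive on tensor products,
\[
0\le-p(1-\varepsilon)a+q(1+(n-1)\varepsilon)a+r .
\]
This is \eqref{eq:estimate}.

Near $v$, the function $\ell=A_\tau-\frac{p-q}{n}A_X$ is a rational linear form. Letting $w\to v$ in Theorem \ref{thm:XZ}(1) gives $\ell(v)\ge0$. If $\ell(v)=0$, then $\ell=0$ by the rational independence of the coordinates of $v$. In either case $\ell\ge0$ near $v$.
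\end{proof}

The grading of a klt cone is a multiple of $\ord_D$ for a Koll\'ar component $D$, and there is a $\bG_m$-invariant logarithmic frame at the generic point of $D$. So the log discrepancy of a homogeneous tensor is its weight (compare \cite[Lemma 4.2]{XZ26}). In particular \eqref{eq:estimate} gives the following fact, which is clear in dimension at most one:
\begin{equation}\label{eq:positive}
\text{a reflexive $1$-form of weight zero on a klt cone vanishes.}
\end{equation}

\subsection{Specialization}
Let $w=m\cdot\ord_D$, where $m$ is a positive integer such that $a=A_X(w)/n$ is an integer. Consider
\[
\cX=\Spec\bigoplus_{j\in\bZ}t^{-j}\fa_j(w)\longrightarrow\bA^1_t ,
\]
where $\fa_j(w)$ are the valuation ideals and $t$ has weight $-1$. This is the base change by $t\mapsto t^m$ of the test configuration of $D$.

\begin{thm}\label{thm:specialize}
Let $(\tau_i)$ be an $M$-structure on $X$, with $\tau_i$ of type $(p_i,q_i)$. If the ray of $w$ is close enough to that of $v$ in $\QM(Y,E)$, then $\cX$ has central fiber $X_0$ and the following hold.
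\begin{enumerate}
\item The tensors $t^{-(p_i-q_i)a}\tau_i$ extend to a relative $M$-structure on the smooth locus of $\cX\to\bA^1$. Their restrictions to $X_0$ have weights $(p_i-q_i)a$.
\item If $p\le n+1$ and $q\le1$, every homogeneous tensor on $X_0$ of type $(p,q)$ and weight at most $(p-q-1)a$ vanishes.
\end{enumerate}
In particular, each $\tau_i$ that is a differential form specializes to a closed form.
\end{thm}

\begin{proof}
Choose \'etale coordinates $y_1,\dots,y_n$ at a general point of $D$, with $D=(y_1=0)$. By \cite[Lemma 2.9]{XZ26}, the functions $u=y_1/t^m,y_2,\dots,y_n$ are relative coordinates at the generic point of $X_0$, where $u$ is a unit. Thus $\rd y_1/y_1=\rd u/u,\rd y_2,\dots,\rd y_n$ is a frame of $\Omega_{\cX/\bA^1}$ there. As $\ord_{X_0}$ restricts to $w$ on $\bC(X)$, the order of $\tau_i$ along $X_0$ is $A_{\tau_i}(w)$. By Proposition \ref{prop:estimate}, the rescaled tensors have no pole.

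For $t\ne0$ the rescaled tuple is the transform of $(\tau_i)$ by the scalar matrix $t^a$, so it takes values in $M$. Since $M$ is closed, the same is true at $t=0$. This proves (1).

For (2), arrange that $\varepsilon(D)<1/(2n)$ and apply \eqref{eq:estimate} on $X_0$, noting that $p+(n-1)q\le2n$. Finally, the exterior derivative of a $p$-form of weight $pa$ has type $(p+1,0)$ and weight $pa$, so it vanishes by (2).
\end{proof}

\section{Rigidity of degenerations}\label{s:rigid}

\subsection{Graded deformations}\label{ss:deformation}
Let $C=\Spec(S)$ be a cone, $U=C^{\sm}$ and $A_k=\bC[t]/(t^{k+1})$. A \emph{graded formal deformation} of $C$ is a compatible system of graded flat deformations $\cX_k$ over $A_k$. Its \emph{germ} is $\varprojlim\cO(\cX_k)_0$, a complete filtered ring with associated graded ring $S$.

Concretely, write $S=\bC[y]/(g_j)$ with homogeneous generators and relations. The deformation has equations $g_j+tg_{j,1}+t^2g_{j,2}+\cdots$, and the germ is the quotient of $\bC[\![y]\!]$ by these series at $t=1$. So the trivial deformation has germ $\widehat S$, and the germ of a fiber product is the completed tensor product of the germs. The test configuration $\cX$ has germ $\varprojlim R/\fa_{k+1}(w)=\widehat\cO_{X,x}$.

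Two systems that are isomorphic at each order have isomorphic germs. Indeed, the germs are isomorphic modulo every power of the maximal ideal. The sets of these isomorphisms are torsors under algebraic groups, so they satisfy the Mittag-Leffler condition.

The obstruction to lifting $\cX_{k-1}$ to $A_k$ lies in $T^2_C$. If it vanishes, the graded lifts form a torsor under the weight $k$ part of $T^1_C$. Since $C$ is normal, $T^1_C$ injects into $H^1(U,T_U)$ (see \cite{Sch71}). Over $U$, two lifts that differ by $\kappa=(\kappa_{ij})$ are obtained from each other by regluing along $1+t^k\kappa_{ij}$.

\begin{lem}\label{lem:Lie}
Suppose that $\cX_{k-1}$ is trivial, and let $\kappa\in T^1_C$ compare $\cX_k$ with the trivial lift. Let $s$ be a relative tensor, or a relative connection on the tangent bundle, on $\cX_k|_U$. If $s_0$ is its reduction modulo $t$, then the cohomology class $\cL_\kappa s_0$ is zero.
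\end{lem}

\begin{proof}
Modulo $t^k$ we can write $s=s_0+\dots+t^{k-1}s_{k-1}$ with coefficients defined on $U$. In the $i$-th chart of $\cX_k$ there is a further term $t^kr_i$. The gluing gives $r_j-r_i=\pm\cL_{\kappa_{ij}}s_0$.
\end{proof}

\subsection{Connections and two-forms}

\begin{prop}\label{prop:connection}
Let $x\in X$ be a simply connected klt singularity. If $T_{X^{\sm}}$ has a connection $\nabla$, then $X$ is smooth at $x$.
\end{prop}

\begin{proof}
Choose $\cX$ as in Theorem \ref{thm:specialize}(2) and put $C=X_0$. Then $\nabla$ is an invariant relative connection away from $t=0$. If it had a pole of order $r>0$ along $C$, its leading coefficient would be a non-zero tensor of type $(2,1)$ and weight $-r$. This is impossible, so $\nabla$ restricts to an invariant connection $\nabla_0$ on $U$. The torsion and curvature of $\nabla_0$ have weight zero and types $(2,1)$ and $(3,1)$. Hence they vanish too.

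Let $\widetilde U\to U$ be the universal cover. It is finite and extends to a cover $\widetilde C\to C$, where $\widetilde C$ is a cone after we multiply the grading. On $\widetilde U$ there are holomorphic functions $f_1,\dots,f_n$ whose differentials form a parallel coframe. They extend to $\widetilde C$, and so do the dual vector fields $\partial_i$. As $\partial_if_j=\delta_{ij}$, the variety $\widetilde C$ is smooth and the $f_i$ are local coordinates. Make them vanish at the vertex. Their span is then $\bG_m$-invariant, so we may take them homogeneous. They identify $\widetilde C$ with $\bA^n$ and $\nabla_0$ with the standard connection.

Let $\kappa$ be as in Lemma \ref{lem:Lie}, and write its pullback as $\sum h_l\partial_l$ with $h_l\in H^1(\widetilde U,\cO)$. The lemma says that $\partial_i\partial_jh_l=0$ for all $i,j,l$. Now $H^1(\widetilde U,\cO)$ is a torsion module over $\cO(\bA^n)$. If an element is killed by all $\partial_i$, its annihilator is a non-zero ideal stable under all $\partial_i$, so the element is zero. Applying this twice gives $\kappa=0$.

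By induction all $\cX_k$ are trivial. Thus $X$ is isomorphic at $x$ to the quasi-\'etale quotient $C$ of $\bA^n$. Being simply connected, it is smooth.
\end{proof}

For closed forms, the next statement follows from \cite[Theorems 1.1 and 4.1]{XZ26}; see also \cite{NO25}. Here the family is not assumed to be Poisson.

\begin{prop}\label{prop:two-form}
Let $x\in X$ be a klt singularity with a non-degenerate $2$-form. Then $X_0$ is a conical symplectic singularity, and $X$ is formally isomorphic to it.
\end{prop}

\begin{proof}
By Theorem \ref{thm:specialize}, the form extends to $\cX$ and restricts to a symplectic form $\sigma_0$ of weight $2a$ on $C=X_0$. By Lemma \ref{lem:Lie} it suffices to show that a class $\kappa\in T^1_C$ of weight $k>0$ with $\cL_\kappa\sigma_0=0$ is zero. Put $\alpha=\iota_\kappa\sigma_0\in H^1(U,\Omega^1)$, so that $\rd\alpha=0$.

We first show that $\kappa$ vanishes at a general point of each codimension two component of $\Sing(C)$. There $C$ has quotient singularities. By the equivariant Darboux theorem (see \cite[Lemma 1.3]{Nam11}), $(C,\sigma_0)$ is analytically the product of a Du Val germ $(N=\bC^2/\Gamma,\sigma_N)$ and a symplectic polydisc $\bD$. Write $\kappa=\sum b_l\kappa_l$, where the $\kappa_l$ form a basis of $T^1_N$ and the $b_l$ are functions on $\bD$. Contract $\rd\alpha=0$ with a coordinate field $\partial$ of $\bD$ and restrict to a slice $N\times\{z\}$. This gives $\sum(\partial b_l)(z)\kappa_l=0$. So the $b_l$ are constant, and we may view $\kappa$ as an element of $T^1_N$.

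Let $\eta$ be the $N$-component of $\xi$ along one slice. The equations $[\xi,\kappa]=k\kappa$ and $\cL_\xi\sigma_0=2a\sigma_0$ give
\[
[\eta,\kappa]=k\kappa,\qquad \cL_\eta\sigma_N=2a\sigma_N .
\]
If $e$ is the Euler field of $\bC^2$, then $\eta-ae$ is the Hamiltonian field of a function $g$. Write $N=(F=0)\subseteq\bC^3$ with $F$ homogeneous. This Hamiltonian field is a constant multiple of $f\mapsto\operatorname{Jac}(F,g,f)$. It lifts to every deformation of $N$, hence acts trivially on $T^1_N$. The eigenvalues of $e$ on $T^1_N$ are $\deg h-\deg F$, for $h$ in a monomial basis of the Jacobian ring. For Du Val singularities they are all negative. As $k>0$, the class $\kappa$ vanishes near the chosen point.

It follows that $\iota_\xi\alpha\in H^1(U,\cO)=H^2_{\Sing(C)}(\cO_C)$ is supported in codimension at least three. It is therefore zero, because $C$ is Cohen--Macaulay. Cartan's formula now gives
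\[
(k+2a)\alpha=\cL_\xi\alpha=\rd\iota_\xi\alpha+\iota_\xi\rd\alpha=0 .
\]
Hence $\kappa=0$.
\end{proof}

\section{Product decompositions}\label{s:product}

We first split a cone, then its deformations, and finally the singularity itself.

\subsection{Cones}

\begin{prop}\label{prop:cone}
Let $C=\Spec(S)$ be a klt cone with vertex $o$. Let $\omega_1,\omega_2$ be closed, homogeneous, pointwise decomposable forms of positive degrees $n_1,n_2$ such that $\omega_1\wedge\omega_2$ generates $\omega_C$. After multiplying the grading, there are klt cones $C_1,C_2$ and a finite group $\Gamma$ with $C=(C_1\times C_2)/\Gamma$. The action of $\Gamma$ is free outside a subset of codimension at least four, and $T_{C_1},T_{C_2}$ correspond to $\ker\omega_2,\ker\omega_1$.
\end{prop}

\begin{proof}
The foliations $F_1=\ker\omega_2$ and $F_2=\ker\omega_1$ satisfy $T_C=F_1\oplus F_2$. Write accordingly $\xi=\xi_1+\xi_2$ and $\rd f=\rd_1f+\rd_2f$. In local product coordinates on $C^{\sm}$ each $\xi_i$ comes from the $i$-th factor, since $\xi$ preserves both foliations. So $\xi_1$ and $\xi_2$ commute and preserve both foliations. They generate a connected commutative algebraic group $G$ of graded automorphisms of $S$, which preserves the splitting. Fix a $G$-equivariant projective resolution $\pi\colon Y\to C$. For $f\in S$, the forms $\rd_1f$ and $\rd_2f$ are regular on $Y$.

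Let $B_1\subseteq S$ be the generalized kernel of $\xi_2$, and $B_2$ that of $\xi_1$. Then $B_1$ is the ring of invariants of the torus $\bT_2\subseteq G$ generated by the semisimple part of $\xi_2$, and similarly for $B_2$. We obtain cones $C_i'=\Spec(B_i)$ and a morphism
\[
q=(q_1,q_2)\colon C\to C_1'\times C_2' .
\]

\emph{Step 1: $q$ is finite.} Otherwise $q^{-1}(q(o))\neq\{o\}$. Borel's fixed point theorem, applied to the projectivization of this set, gives a point $c\ne o$ in it and a number $\lambda$ such that $\xi_1-\lambda\xi$ vanishes at $c$. Applied to $\pi^{-1}(c)$, it shows that this field also vanishes at some point $y$ over $c$.

Choose $m>0$ and a generalized eigenvector $f\in S_m$ of $\xi_1$ with $f(c)\ne0$. Its eigenvalue is $\lambda m$, because $(\xi_1g)(c)=\lambda mg(c)$ for all $g\in S_m$. Evaluating the identity $\rd_2f(\xi_1-\lambda\xi)=-\lambda\xi_2f$ at $y$ gives $\lambda(1-\lambda)mf(c)=0$. Thus $\lambda\in\{0,1\}$, so $f$ lies in $B_2$ or in $B_1$. This contradicts $q(c)=q(o)$.

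In particular, each eigenvalue of $\xi_2$ on $S$ has a positive multiple that is an eigenvalue on $B_1\otimes B_2$. So these eigenvalues are non-negative rational numbers. Hence $\bT_2$ is the image of a one-parameter group acting with non-negative weights. Its fixed locus $C^{\bT_2}$ maps isomorphically onto $C_1'$, and it makes the general fiber of $q_1$ a klt cone. In particular this fiber is irreducible.

\emph{Step 2: the relative tangent sheaf of $q_1$ is $F_2$.} Let $K$ and $K_1$ be the spans over $\bC(C)$ of $\rd B_1$ and $\rd_1B_1$. Let $r=\dim B_1$ and $s$ be their dimensions. For $f\in B_1$ the form $\rd_1f$ is $\bT_2$-invariant, so it vanishes on the general fiber of $q_1$ by \eqref{eq:positive}. Thus $K_1\subseteq K$. We claim that $r\le s$, and we may assume $r>0$.

Choose $m>0$ such that $(B_1)_m$ has no common zero on $C^{\bT_2}\setminus\{o\}$. Let $(f_i)$ be a basis of $(B_1)_m$. The elements $g_i=\xi_1f_i$ form another basis. The forms
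\[
\beta_i=\rd_1f_i/g_i
\]
are regular on $(g_i\ne0)\subseteq Y$, have weight zero, and satisfy $\beta_i(\xi)=1$. Their differences lie in the hyperplane of $K_1$ that annihilates $\xi$. So the wedge product of any $s$ differences is zero.

The stack $[\pi^{-1}(C^{\bT_2}\setminus\{o\})/\bG_m]$ is proper and Deligne--Mumford. Choose a smooth projective variety $P$ mapping to it and surjecting onto $\Proj(B_1)$. We obtain a $\bG_m$-torsor over $P$ with an equivariant map to $Y$. Let $L$ be the associated line bundle. The $g_i$ generate $L^m$ and define a morphism with image of dimension $r-1$. Hence $c_1(L)^{r-1}\ne0$. On the other hand, the $\beta_i$ pull back to local connections on the torsor. The cocycle $(\beta_i-\beta_j)$ therefore represents a non-zero multiple of $c_1(L)\in H^1(P,\Omega^1_P)$, and so $c_1(L)^s=0$. This proves the claim.

Hence $K=K_1\subseteq F_1^*\otimes\bC(C)$ and $\dim B_1\le n_1$. By symmetry $\dim B_2\le n_2$. By Step 1 both are equalities. This proves Step 2 and its analogue for $q_2$, and shows that $q$ is surjective.

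\emph{Step 3: $q$ is quasi-\'etale.} The form $\omega_i$ is closed, and its kernel is tangent to the irreducible general fibers of $q_i$. So it is the pullback of a rational top form on $C_i'$. Thus $\omega_1\wedge\omega_2$ is the pullback of a rational top form $\bar\omega$ on $C_1'\times C_2'$. Consider a prime divisor of $C$ with ramification index $e$, and let $\nu$ be the order of $\bar\omega$ along its image. Then $e(\nu+1)-1=0$, so $e=1$.

\emph{Step 4.} By Step 3 the $C_i'$ are klt. Let $\Pi_i$ be the finite fundamental group of $(C_i')^{\sm}$. By purity, $q$ corresponds to a subgroup $\Pi\subseteq\Pi_1\times\Pi_2$. Let $C_i\to C_i'$ correspond to $N_i=\Pi\cap\Pi_i$, and put $\Gamma=\Pi/(N_1\times N_2)$. Then $C=(C_1\times C_2)/\Gamma$. For $(\gamma_1,\gamma_2)\in\Pi$ we have $\gamma_1\in N_1$ if and only if $\gamma_2\in N_2$. So a non-trivial element of $\Gamma$ acts on each $C_i$ by a non-trivial deck transformation. Its fixed locus has codimension at least two in each factor.
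\end{proof}

\subsection{Deformations of products}

\begin{prop}\label{prop:deform}
Let $(\cX_k)$ be a graded formal deformation of a product of cones $C=C_1\times C_2$. Suppose that, over $C^{\sm}$, each $T_{\cX_k/A_k}$ has a splitting $\cE_1\oplus\cE_2$ that lifts $T_{C_1}\oplus T_{C_2}$. Then there are graded formal deformations $(\cY_k)$ of $C_1$ and $(\cZ_k)$ of $C_2$ with $\cX_k\cong\cY_k\times_{A_k}\cZ_k$ for all $k$.
\end{prop}

\begin{proof}
Write $C_i=\Spec(S_i)$ and $U_i=C_i^{\sm}$. We have
\[
T^j_C=(T^j_{C_1}\otimes S_2)\oplus(S_1\otimes T^j_{C_2}).
\]
Assume that $\cX_{k-1}\cong\cY_{k-1}\times\cZ_{k-1}$ as deformations of $C$. The obstruction to lifting the product is the sum of the obstructions for the factors, so both vanish. Choose graded lifts $\cY_k,\cZ_k$. Let $\kappa=\kappa_1+\kappa_2$ compare $\cX_k$ with their product.

Let $\theta$ be an $A_{k-1}$-derivation of $\cO(\cY_{k-1})$ that vanishes modulo $t$. Local lifts to $\cY_k|_{U_1}$ differ by $t^k$ times a cocycle. Denote its class by $\operatorname{ob}(\theta)\in H^1(U_1,T_{U_1})$. These classes form a graded subspace $J$.

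We claim that the image of $\kappa_1$ in $(H^1(U_1,T_{U_1})/J)\otimes S_2$ is constant along $C_2$. Let $W\subseteq U_2$ be affine and open. Over $W$, the deformation $\cZ_k$ is trivial and $\kappa_2$ vanishes. So $\cX_k|_{U_1\times W}$ is obtained from $\cY_k|_{U_1}\times W$ by regluing along $1+t^k\kappa_{ij}$, where $(\kappa_{ij})$ represents $\kappa_1$ and is tangent to $U_1$. In particular it projects to $W$. The bundle $\cE_2$ maps isomorphically to the pullback of $T_W$, since it does so modulo $t$.

Lift a vector field $\partial$ on $W$ to $\cE_2$. In the $i$-th chart the lift is $\partial+\theta_i$, where $\theta_i$ is tangent to $\cY_k$ and vanishes modulo $t$. The gluing gives $\theta_j-\theta_i=\pm t^k\partial\kappa_{ij}$. At a point $z\in W$, the fields $\theta_i(z)$ therefore glue modulo $t^k$. By normality they define a derivation $\theta$ of $\cO(\cY_{k-1})$, and $(\partial\kappa_1)(z)=\pm\operatorname{ob}(\theta)\in J$. This proves the claim.

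We can now write
\[
\kappa_1=c\otimes1+\sum_l\operatorname{ob}(\theta^{(l)})\otimes\bar f_l
\]
with homogeneous terms, where $c\in T^1_{C_1}$ is the value of $\kappa_1$ at the vertex of $C_2$. Changing $\cY_k$ removes the first term. Lift $\bar f_l$ to a homogeneous function $f_l$ on $\cZ_k$. Then $\Theta=\sum f_l\theta^{(l)}$ is a derivation of weight zero on $\cY_{k-1}\times\cZ_{k-1}$ that vanishes modulo $t$. Its local lifts satisfy $\Theta_j-\Theta_i=t^kc_{ij}$, where $(c_{ij})$ represents $\sum\operatorname{ob}(\theta^{(l)})\otimes\bar f_l$. As $\Theta_i\equiv0$ modulo $t$,
\[
\exp(-\Theta_i)\exp(\Theta_j)=1+t^kc_{ij}.
\]
Composing the isomorphism at order $k-1$ with $\exp(\pm\Theta)$ therefore removes the second term. Neither change affects $\kappa_2$, which is then removed in the same way.
\end{proof}

\subsection{Singularities}

\begin{lem}\label{lem:det}
Let $x\in X$ be a simply connected klt singularity with $T_X=E_1\oplus E_2$. Then $\det E_1$ and $\det E_2$ are trivial near $x$.
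\end{lem}

\begin{proof}
Cyclic covers show that every $\bQ$-Cartier Weil divisor is Cartier at $x$. In particular $\omega_X$ is trivial, so $L=\det E_1$ is dual to $\det E_2$. On $X^{\sm}$, the formula $\nabla_us=\operatorname{pr}_1[u,s]$ defines Bott's partial connection on $E_1$ along $E_2$. Likewise $E_2$ has a partial connection along $E_1$. Together they give a connection on $L|_{X^{\sm}}$.

By \cite{BCHM10}, there is a small projective morphism $Y\to X$ such that the transform of some $L^{[m]}$, $m>0$, is a relatively ample line bundle. The variety $Y$ is klt. The local connection forms of this line bundle are reflexive $1$-forms on $Y$, so they are regular on a resolution. Hence the line bundle has degree zero on every complete curve, and $Y=X$. Thus $L$ is $\bQ$-Cartier, and so trivial near $x$.
\end{proof}

\begin{prop}\label{prop:split}
In the situation of Lemma \ref{lem:det}, suppose that the ranks $n_i$ of $E_i$ are positive. Then $X\cong X_1\times X_2$, where $X_i$ is a simply connected klt singularity of dimension $n_i$.
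\end{prop}

\begin{proof}
Choose generators $\omega_i$ of $\det E_i^*$. Decomposability is a closed condition, so Theorem \ref{thm:specialize} applies to $(\omega_1,\omega_2,(\omega_1\wedge\omega_2)^{-1})$. It gives a splitting of $T_{\cX/\bA^1}$ on the smooth locus, and closed forms on $C=X_0$ as in Proposition \ref{prop:cone}. After multiplying $w$ we have $C=(C_1\times C_2)/\Gamma$.

\emph{The group $\Gamma$ is trivial.} Let $C^\circ\subseteq C$ be the locus over which the cover is \'etale. The cover lifts uniquely to $\cX_k|_{C^\circ}$, compatibly with $\Gamma$ and $\bG_m$. The variety $C_1\times C_2$ is Cohen--Macaulay and we have removed a subset of codimension at least four. So $H^1(\cO)$ vanishes on the preimage of $C^\circ$. The rings of functions on the lifted covers therefore form a graded formal deformation of $C_1\times C_2$, whose quotient by $\Gamma$ is $(\cX_k)$.

Its germ $R'$ has associated graded ring $\cO(C_1\times C_2)$. Hence $R'$ is a normal domain, and $(R')^\Gamma=\widehat\cO_{X,x}$. For $\gamma\ne1$, the initial ideal of the fixed locus of $\gamma$ on $\Spec(R')$ contains the ideal of its fixed locus on $C_1\times C_2$. So $\Gamma$ acts freely in codimension one on $\Spec(R')$. By purity we get a connected $\Gamma$-torsor over the regular locus of $\Spec\widehat\cO_{X,x}$. The completion is a filtered colimit of smooth algebras over the henselization \cite{Pop86}. By smooth base change \cite[XVI, \S1]{SGA4}, the two regular loci have the same $\Gamma$-torsors. Thus $\Gamma=1$.

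By Proposition \ref{prop:deform} and Section \ref{ss:deformation}, the completion of $X$ is now a product of formal germs of dimensions $n_1,n_2$.

\emph{The product is algebraic} (compare \cite{HM90}). Let $F$ be a tuple of polynomials defining $X\subseteq\bA^N$, with $x=0$. There is a formal change of coordinates $\phi(y,z)$ such that the ideal $(F(\phi))$ equals $(g(y),h(z))$, where $g$ and $h$ define the two formal factors. Write $g(y)=B(y,z)F(\phi(y,z))$ for a matrix $B$. By nested Artin approximation \cite{Pop86}, this equation has a solution $g',B',\phi'$ in algebraic power series, as close as we like to the given one, with $g'$ depending only on $y$.

For a close approximation we have $\dim\bC\langle y\rangle/(g')\le n_1$, by Nakayama's lemma applied to a system of parameters. So $\phi'$ gives a homomorphism from $\bC\langle y\rangle$ to the henselization $\cO^h_{X,x}$ whose image $R_1$ is a domain of dimension at most $n_1$. The images of the $y$ agree with the formal ones modulo $\fm_x^2$. The same argument for $h(z)$ gives $R_2$. Then $\widehat R_1\widehat\otimes\widehat R_2\to\widehat\cO_{X,x}$ is surjective, and its source is a domain of dimension at most $n$. So it is an isomorphism. The $R_i$ define singularities $X_i$ with $X\cong X_1\times X_2$. They are klt and simply connected because their product is.
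\end{proof}

\section{Structure groups and non-degenerate forms}\label{s:holonomy}

Let $H$ be reductive. Call an $H$-structure $P\to X^{\sm}$ \emph{minimal} if it does not reduce to a proper reductive subgroup on any \'etale neighborhood of $x$. By the descending chain condition, every reductive structure has a minimal reduction. We include a proof of the case of \cite{OS} that we need.

\begin{lem}\label{lem:minimal}
Let $P$ be a minimal $H$-structure on a klt singularity $x\in X$.
\begin{enumerate}
\item An affine $H$-variety $M$ receives an equivariant morphism from $P$, over some \'etale neighborhood of $x$, if and only if $M^H\neq\emptyset$.
\item The group $H=H(X)$ is unique up to conjugation, and $H(\tX)=H^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A fixed point gives a constant morphism. Conversely, $P\to M$ induces $X^{\sm}\to M/\!/H$, which extends to $X$ by normality. Let $H/H'$ be the closed orbit over the image of $x$; the group $H'$ is reductive. By Luna's slice theorem \cite{Lun73}, after an \'etale base change on $M/\!/H$ there is an equivariant morphism from $M$ to $H/H'$. So $P$ reduces to $H'$ on an \'etale neighborhood of $x$, and $H'=H$.

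(2) If $H_1,H_2$ are the groups of two minimal structures, then by (1) each has a fixed point in the quotient of $\GL_n$ by the other. Hence they are conjugate.

The pullback of $P$ extends to $\tX^{\sm}$, because $\GL_n/H$ is affine. The finite cover $P/H^\circ$ splits over $\tX$, so this pullback has a minimal reduction to some $\widetilde H\subseteq H^\circ$. If $d=\deg(\tX/X)$, the reduction defines an equivariant morphism from $P$ to the symmetric power $\operatorname{Sym}^d(H/\widetilde H)$. By (1), $H/\widetilde H$ has a non-empty finite invariant subset. Thus $\widetilde H=H^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:holonomy}(1) and (2)]
Part (1) is Lemma \ref{lem:minimal}. For (2), Proposition \ref{prop:split} gives $\tX=\prod X_l$, where each $X_l$ is klt and simply connected and $T_{X_l}$ is indecomposable on every \'etale neighborhood. Factors of dimension one are $\bA^1$. The others are singular. They have dimension at least three, since klt surface singularities are quotient singularities.

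Consider a singular factor, with a minimal $H_l$-structure $P_l$, and put $V_l=\bC^{\dim X_l}$. The group $H_l$ is connected by Lemma \ref{lem:minimal}. It acts irreducibly on $V_l$, and it lies in $\SL(V_l)$ because $\omega_{X_l}$ is trivial. Let $\fh$ be its Lie algebra, and let $\fh^{(1)}$ be the kernel of the skew-symmetrization
\[
\partial\colon V_l^*\otimes\fh\to\textstyle\bigwedge^2V_l^*\otimes V_l .
\]
By the theorem of Cartan and Kobayashi--Nagano (see \cite[Theorem 1.1]{FH12}), an irreducible linear Lie algebra with $\fh^{(1)}\ne0$ is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{csp}$, $\mathfrak{sp}$, or the isotropy algebra of an irreducible Hermitian symmetric space. All of these except $\mathfrak{sl}$ and $\mathfrak{sp}$ contain the scalars.

Suppose that $\fh^{(1)}=0$, and choose an invariant complement to the image of $\partial$. Locally, $P_l$ has a unique connection with torsion in this complement. These connections glue, so $X_l$ is smooth by Proposition \ref{prop:connection}, a contradiction. Hence $H_l$ is $\SL(V_l)$ or $\Sp(V_l)$. In the second case $X_l$ is a conical symplectic singularity by Proposition \ref{prop:two-form}.

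It remains to see that $\prod P_l$ is minimal. A reduction to a reductive subgroup $H'$ is an equivariant morphism $\prod P_l\to(\prod H_l)/H'$. Fix $l$. Restrict to the copy of $X_l$ over a general point of the other factors, and fix frames at that point. By Lemma \ref{lem:minimal}(1), $H_l$ has a fixed point in $(\prod H_l)/H'$. Since $H_l$ is a normal subgroup, it is contained in $H'$. This holds for all $l$.
\end{proof}

The next statement contains Theorem \ref{main:holonomy}(3). A form of odd degree has square zero, so $p$ is even unless $p=n$.

\begin{prop}\label{prop:forms}
Suppose that $p$ is even or $p=n$. Then $\tX$ has a non-degenerate $p$-form if and only if the list consisting of $k$ ones, $\sum m_j$ twos and the numbers $n_i$ can be divided into groups of sum $p$.
\end{prop}

\begin{proof}
By Theorem \ref{main:holonomy}(1) applied to $M_p$, such a form exists if and only if some $s\in(\bigwedge^pV^*)^{H^\circ}$ satisfies $s^{n/p}\ne0$. The algebra $(\bigwedge V^*)^{H^\circ}$ is generated by $k$ linear forms $e_l$, the volume forms $\omega_i$ of $\bC^{n_i}$ and the symplectic forms $\sigma_j$ of $\bC^{2m_j}$. Its only non-zero monomial of degree $n$ is $\prod e_l\prod\omega_i\prod\sigma_j^{m_j}$. If $s^{n/p}\ne0$, this monomial is a product of monomials $s_1,\dots,s_{n/p}$ of degree $p$, which gives the division. Conversely, given such monomials, the coefficient of $c_1\cdots c_{n/p}$ in $(\sum c_ls_l)^{n/p}$ is non-zero. So a general linear combination of them is non-degenerate.
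\end{proof}

\section{Extension of non-degenerate forms}\label{s:extension}

In this section $X$ is only assumed to be normal.

\begin{thm}\label{thm:purity}
Let $X$ be a normal variety with a non-degenerate $p$-form $\sigma$. Every irreducible component of the non-klt locus of $X$ has codimension at most $p+1$. If $\sigma$ is closed, it has codimension at most $p$.
\end{thm}

The first assertion also follows directly from \cite{Par23}. For the second we adapt an argument given for isolated singularities in \cite{vSS85}.

\begin{lem}\label{lem:local}
Let $S$ be a normal variety of dimension $m$ over a finitely generated extension $K$ of $\bC$, and let $s$ be a singular closed point. Let $\pi\colon\tS\to S$ be a projective log resolution that is an isomorphism over $S^{\sm}$. Put $E=\pi^{-1}(\Sing S)$ and $F=\pi^{-1}(s)$. Then $H^1_F(\Omega^q_{\tS/K}(\log E))$ vanishes for $q\le m-2$, and $\rd$ is injective on it for $q=m-1$.
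\end{lem}

\begin{proof}
After base change along an abstract embedding of $K$ in $\bC$, we may assume $K=\bC$. Put
\[
N^{i,j}=R^j\pi_*\big(\Omega^i_{\tS}(\log E)(-E)\big)_s .
\]
By local and Grothendieck duality, $H^1_F(\Omega^q(\log E))$ is dual to the completion of $N^{m-q,m-1}$. The pairing is the cup product followed by the trace $H^m_F(\Omega^m)\to\bC$. Steenbrink's vanishing theorem \cite[Theorem 2]{Ste85} says that $N^{i,j}=0$ for $i+j>m$. This proves the first assertion.

The analytic complex $\Omega^\bullet(\log E)(-E)$ resolves the extension by zero of the constant sheaf on $\tS\setminus E$. Since $F\subseteq E$, the spectral sequence whose first page consists of the analytic stalks $N^{i,j}_{\mathrm{an}}$ converges to zero. All differentials out of position $(1,m-1)$ vanish by Steenbrink's theorem, and only $\rd_1$ can map into it. So $\rd\colon N^{0,m-1}_{\mathrm{an}}\to N^{1,m-1}_{\mathrm{an}}$ is surjective. As $\rd$ is $\fm_s$-adically continuous, $\rd N^{0,m-1}$ is dense in the completion of $N^{1,m-1}$.

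Now let $\alpha\in H^1_F(\Omega^{m-1}(\log E))$ satisfy $\rd\alpha=0$. For $\beta\in N^{0,m-1}$ we have $\alpha\cup\beta\in H^m_F(\Omega^{m-1})$ and $\alpha\cup\rd\beta=\pm\rd(\alpha\cup\beta)$. The trace kills exact classes, as one sees on a smooth compactification. So $\alpha$ annihilates a dense subspace, and $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Let $\Sigma$ be a component of codimension $m$. Suppose that $m\ge p+2$, or that $m=p+1$ and $\sigma$ is closed. Shrink $X$ so that $\Sigma$ is the whole non-klt locus. Choose functions $t_1,\dots,t_{n-m}$ that restrict to a transcendence basis on $\Sigma$, and put $K=\bC(t_1,\dots,t_{n-m})$. Let $S$ be the generic fiber of $X\to\bA^{n-m}$ and let $s\in S$ be the generic point of $\Sigma$. A log resolution $(Y,E)\to X$ that is an isomorphism over $X^{\sm}$ gives $\tS\to S$ as in Lemma \ref{lem:local}.

Since $X\setminus\Sigma$ is klt, $\sigma$ is a section of $\Omega^p_Y(\log E)|_{\tS}$ away from $F$. The obstruction to extending it across $F$ lies in $H^1_F$ of this sheaf. The sheaf has a filtration with graded pieces $\Omega^q_{\tS/K}(\log E)\otimes\Omega^{p-q}_{K/\bC}$, and those with $q<p$ have $H^1_F=0$. So the obstruction is determined by its image in $H^1_F(\Omega^p_{\tS/K}(\log E))$. This group is zero if $m\ge p+2$. If $m=p+1$, the image is killed by $\rd$ because $\sigma$ is closed. In both cases the obstruction vanishes.

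After shrinking $X$ around $s$, the form $\sigma$ has logarithmic poles on $Y$, and hence so does the generator $\sigma^{n/p}$ of $\omega_X$. Thus $X$ is log canonical, and therefore Du Bois \cite{KK10}. By \cite{Par23}, on a normal Du Bois variety whose non-rational locus has codimension at least $m$, reflexive forms of degree at most $m-1$ are regular on a resolution. So $\sigma$ and $\sigma^{n/p}$ are regular on $Y$. Then $X$ is canonical, a contradiction.
\end{proof}

\section{Kaledin's conjecture in degree \texorpdfstring{$p$}{p}}\label{s:Kaledin}

\begin{lem}\label{lem:conical}
The class of conical singularities is closed under products, finite quasi-\'etale covers and quotients by finite groups. If $Y\times\bA^r$ is conical and all vector fields on $Y$ vanish at its base point, then $Y$ is conical.
\end{lem}

\begin{proof}
Call a derivation of a complete local ring $(\widehat R,\fm)$ \emph{positive} if it preserves $\fm$ and has positive real eigenvalues on $\fm/\fm^2$. A singularity is conical if and only if it has a positive derivation. Indeed, the semisimple part of such a derivation is a derivation. In coordinates that are eigenvectors for it, the singularity is defined by weighted homogeneous polynomials, and the weights can be moved to positive rational ones. The assertion about products is clear.

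Let $\widehat R\subseteq\widehat R'$ be a quasi-\'etale cover of degree $d$. The Euler derivation $\xi$ of $\widehat R$ extends to $\widehat R'$ by normality, and it preserves the radical $\fm'$ of $\fm\widehat R'$. The semisimple part of the extension still extends $\xi$. If $f\in\fm'$ is an eigenvector for it with eigenvalue $\lambda$, then the norm of $f$ is an eigenvector in $\fm$ with eigenvalue $d\lambda$. Hence $\lambda>0$.

Let a finite group $\Gamma$ act on a conical $\widehat R$. The image $G$ of $\operatorname{Aut}(\widehat R)=\varprojlim\operatorname{Aut}(\widehat R/\fm^k)$ in $\GL(\fm/\fm^2)$ is an algebraic group. Choose a maximal compact subgroup $G_c$ containing the image of $\Gamma$, and a $G_c$-invariant Hermitian metric. After conjugating the good $\bG_m$-action we may assume that its unit circle maps into $G_c$. The linear part of $\xi$ is then Hermitian and positive definite, and so is that of its average over $\Gamma$. This average restricts to a positive derivation of $\widehat R^\Gamma$.

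Finally, write a positive derivation on $Y\times\bA^r$ as $\sum_\beta z^\beta\theta_\beta+\sum_jg_j\partial_{z_j}$, where the $\theta_\beta$ are derivations on the completion of $Y$. They all take values in $\fm_Y$. So $\fm_Y/\fm_Y^2$ is an invariant subspace of the cotangent space, on which the action is that of $\theta_0$. Hence $\theta_0$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Kaledin}]
By Theorem \ref{thm:purity}, $X$ is klt. Fix $x\in X$ and decompose $\tX$ as in Theorem \ref{main:holonomy}. The locus where the $Y_i$-coordinate is the base point has codimension $n_i\le p$. At a general point of it, $\tX$ is isomorphic to $Y_i\times\bA^{n-n_i}$ and is a quasi-\'etale cover of a conical singularity of $X$. A vector field not vanishing at the base point of $Y_i$ would split a free summand off the indecomposable sheaf $T_{Y_i}$. So Lemma \ref{lem:conical} shows in turn that $Y_i\times\bA^{n-n_i}$, $Y_i$, $\tX$ and $x\in X$ are conical.

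If $X$ has quotient singularities in codimension $p$, the simply connected germ $Y_i\times\bA^{n-n_i}$ would be smooth. Hence there are no factors $Y_i$. If $p<n$, then $p$, $n$ and $k$ are even, so $\tX=\bA^k\times\prod Z_j$ is a conical symplectic singularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:cor}]
Part (2) is Proposition \ref{prop:two-form}, and (1) follows from it and Theorem \ref{thm:purity}. In (3), $p$ is even and $p\le n/2$, so $n\ge p+2$. Thus $X$ is smooth in codimension $p+1$ near the point, and Theorem \ref{main:Kaledin} applies.
\end{proof}

\section{Examples}\label{s:examples}

\begin{expl}\label{ex:sharp}
The codimension in Theorem \ref{main:Kaledin} is optimal. Let $p$ be even, let $n$ be a multiple of $p$, and let $Y$ be an isolated hypersurface singularity of dimension $p$. The sum of the volume forms of the factors of $X=Y\times(\bA^p)^{n/p-1}$ is a closed non-degenerate $p$-form, and $X$ is smooth in codimension $p-1$.

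If $Y$ is the cone over a smooth hypersurface of degree at least $p+1$, then $X$ is not klt. If
\[
Y=(x_1^2+\dots+x_{p-1}^2+y^5+z^5+y^3z^3=0),
\]
then the Milnor and Tjurina numbers at the origin are $16$ and $15$. So $Y$ is not conical, and by Lemma \ref{lem:conical} neither is $X$. For $p\ge4$ this $X$ is klt.
\end{expl}

\begin{expl}
The finite quotient in Theorem \ref{main:Kaledin} is needed. The quotient of $\bA^8$ by the scalar action of $\mu_4$ has the non-degenerate form $\rd x_1\wedge\dots\wedge\rd x_4+\rd x_5\wedge\dots\wedge\rd x_8$. It has no non-degenerate $2$-form, since every invariant $2$-form on $\bA^8$ vanishes at the origin.
\end{expl}

\begin{expl}
Theorem \ref{main:tensor} fails for non-affine $M$. On $X=\bA^3/\{\pm1\}$, the field $x\partial_x+y\partial_y+z^3\partial_z$ spans a line subbundle of $T_{X^{\sm}}$, which is a $\mathbb{P}^2$-structure. The minimizer is given by the standard grading. The limit is spanned by $x\partial_x+y\partial_y$ and is not a subbundle along the $z$-axis.
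\end{expl}

\end{document}
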